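\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
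\DeclareMathOperator{\End}{End}

\begin{document}

\title{Tarski monsters among Banach Lie algebras and Banach--Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper shows that an infinite-dimensional Banach Lie algebra need not have a proper closed Lie subalgebra of dimension greater than one. A continuous Lie multiplication is constructed on the real or complex space $c_0$ for which every two linearly independent vectors generate a dense Lie subalgebra. The norms of the $l$-fold products can be made to decrease at any prescribed rate, so that the algebra is both Engel and topologically simple. In the real case one obtains an infinite-dimensional contractible Banach--Lie group in which every non-trivial proper closed subgroup is isomorphic to $\mathbb Z$ or $\R$. As an application, the Frattini and Jacobson ideals defined by all maximal closed subalgebras and ideals are shown not to be balanced. This answers a question of Kissin, Shulman and Turovskii.
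\end{abstract}
\maketitle

\section{Introduction}

This paper has two purposes: to show that an infinite-dimensional Banach Lie algebra may have no proper closed Lie subalgebras other than $\{0\}$ and the lines, and to draw the consequences for Frattini theory and for Banach--Lie groups.

Throughout, $\K$ is $\R$ or $\C$, and a \emph{Banach Lie algebra} is a Banach space over $\K$ with a continuous Lie multiplication. It is \emph{Engel} if all operators $\ad x$ are quasinilpotent. Any structure theory of such algebras needs a supply of closed subalgebras and ideals. For finite-dimensional complex algebras this supply comes from the existence of eigenvectors. In infinite dimensions it has been obtained from compactness or finiteness assumptions. Wojty\'nski \cite{W1} studied closed ideals in Lie algebras of compact operators. Shulman and Turovskii \cite{ST} proved that Lie algebras of compact quasinilpotent operators have invariant subspaces, and this yields closed ideals in Engel algebras with compact adjoint action. Kissin, Shulman and Turovskii showed in \cite{KST1} that a proper closed subalgebra of finite codimension gives rise to a proper closed ideal of finite codimension. On this basis they built in \cite{KST2} a Frattini theory for subalgebras and ideals of finite codimension. They noted there that an attempt to work with \emph{all} maximal closed subalgebras meets serious difficulties, and they left open its first problem, the behaviour of the resulting Frattini ideal under passage to closed ideals.

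Behind these results lies a basic question: must an infinite-dimensional Banach Lie algebra have any proper closed subalgebra of dimension greater than one? This is the Banach space form of the problem on Lie analogues of Olshanskii's Tarski monster groups \cite{O}; for the purely algebraic form, which we do not treat, see \cite[Section 8]{Z}. It is also a non-linear counterpart of the invariant subspace problem. The operators without invariant subspaces of Enflo \cite{E} and Read \cite{R1,R2} do not answer it: the semidirect product $\K T\ltimes X$ defined by such an operator contains all closed subspaces of $X$ as subalgebras.

Let us call an infinite-dimensional Banach Lie algebra a \emph{monster} if every two linearly independent elements of it generate a dense Lie subalgebra. We know of no earlier example of a monster. Our main result (Theorem \ref{main}) is that, \emph{for each sequence of positive numbers $(\beta_l)_{l\ge2}$, the space $c_0$ has a Lie multiplication that turns it into a monster and satisfies}
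\begin{equation}\label{decay}
\|[x_1,[x_2,\dots,[x_{l-1},x_l]\dots]]\|\le\beta_l\|x_1\|\cdots\|x_l\|\quad\text{for all }l\ge2 .
\end{equation}
In particular, an Engel Banach Lie algebra can be topologically simple, and no rate of decrease in (\ref{decay}) prevents this.

The monster is a limit of finite-dimensional nilpotent Lie algebras. The general plan comes from \cite{E,R1,R2}: at each step one treats a compact set of vectors by finitely many polynomials, and one controls these polynomials at all later steps. Read's constructions also suggested the use of copies of earlier blocks at countably many levels, each level recurring infinitely often. The recent operators without invariant subspaces on Hilbert space (see \cite{Ba} for a full account and references) are likewise limits of finite-dimensional nilpotent objects. Two difficulties are specific to our problem. The set of values of Lie polynomials at a pair depends on the pair non-linearly, and every perturbation of the multiplication has to preserve the Jacobi identity.

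Section \ref{S2} collects preliminary facts on free Lie algebras and on degenerations of nilpotent Lie algebras. In Section \ref{S3} we map a free Lie algebra into a current algebra $t\fs[[t]]$ so that each pair which is independent in low degrees generates a subalgebra whose closure has finite codimension. This is analogous to Pink's openness theorem for compact linear groups \cite{P} and to the existence of strongly dense free subgroups \cite{BGGT}, though neither result is used. From it we deduce in Section \ref{S4} our main algebraic tool: if $I$ is an ideal of a nilpotent Lie algebra $A$, then, after adding a commutative summand to $A$ and changing the multiplication arbitrarily little, $I$ lies in the subalgebra generated by any pair independent modulo $I$ and the added summand.

In Section \ref{S5} we use this tool in two ways to extend a normed nilpotent Lie algebra with a chain of ideals, and in Section \ref{S6} we pass to the limit. Extensions of the first kind provide a polynomial that carries a finite part of a given pair close to a given vector. The remaining part of the pair causes errors in later blocks, and these errors may be large. Extensions of the second kind provide further polynomials that remove the large errors and are themselves almost insensitive to the remaining part of the pair.

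In Section \ref{S7} we answer the question of \cite[Section 7]{KST2}. We construct a Banach Lie algebra in which the maximal closed subalgebras, and also the maximal closed ideals, have zero intersection, while in one of its closed ideals both intersections are non-zero.

Section \ref{S8} is devoted to groups. For a suitable sequence $(\beta_l)$, the real monster is the Lie algebra of \emph{a contractible Banach--Lie group in which every two non-commuting elements generate a dense subgroup} (Theorem \ref{group}). Its non-trivial proper closed subgroups are the infinite cyclic and the one-parameter subgroups.

\section{Lie polynomials and degenerations of nilpotent Lie algebras}\label{S2}

Let $\fF$ be the free Lie algebra over $\K$ with generators $e_1,\dots,e_r$. Its elements are called \emph{Lie polynomials}, and $P(\xi)$ denotes the value of $P$ at an $r$-tuple $\xi$ of elements of a Lie algebra. The \emph{order} $\ord P$ is the degree of the lowest non-zero homogeneous component of $P$, with $\ord0=\infty$. The elements of order greater than $d$ form an ideal $\fF_{>d}$. If $A$ is a finite-dimensional nilpotent Lie algebra, then all Lie polynomials of order greater than $\dim A$ vanish on $A$. Set
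\[
C_l(x_1,\dots,x_l)=[x_1,[x_2,\dots,[x_{l-1},x_l]\dots]].
\]
Standard facts on free and finite-dimensional Lie algebras can be found in \cite{Bo,Re}.

\begin{lemma}\label{free}
\emph{(i)} Two linearly independent elements of $\fF$ are free generators of the subalgebra they generate. In particular, they do not commute.

\emph{(ii)} If $x,y\in\fF$ are linearly independent modulo $\fF_{>d}$, then their span has a basis whose lowest components are linearly independent and have degrees at most $d$.

\emph{(iii)} Let $x,y$ be as in \emph{(ii)}, and let $w_1,w_2$ be linearly independent homogeneous Lie polynomials of degree $l$ in two variables. Then $w_1(x,y)$ and $w_2(x,y)$ are linearly independent modulo $\fF_{>ld}$.
\end{lemma}

\begin{proof}
(i) By the Shirshov--Witt theorem, every subalgebra of $\fF$ is free. Ours has two generators and dimension greater than one, so its rank is two. A surjective endomorphism of a free Lie algebra of finite rank is injective, because it is bijective on each quotient by a term of the lower central series.

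(ii) If the lowest components of $x$ and $y$ are proportional, subtract a suitable multiple of $x$ from $y$. The orders then become different, and they remain at most $d$.

(iii) Let $x',y'$ be the basis from (ii), with lowest components $u,v$. A non-trivial linear combination of the $w_i(x,y)$ equals $w(x',y')$ for some homogeneous $w\ne0$ of degree $l$. By (i), its lowest component is that of $w(u,v)\neq0$, and this has degree at most $ld$.
\end{proof}

For a Lie algebra $A$ and a linear space $Z$, we call
\[
[a+z,a'+z']=[a,a']\qquad(a,a'\in A,\ z,z'\in Z)
\]
the \emph{trivial multiplication} on $A\oplus Z$. Multiplications on a fixed finite-dimensional space are compared in the usual topology of bilinear maps. The next lemma is a contraction in the spirit of \cite{IW}.

\begin{lemma}\label{degen}
Let $B$ be a finite-dimensional nilpotent Lie algebra, let $C$ be a subalgebra of $B$, let $\pi\colon C\to A$ be an epimorphism, and let $\mathcal J$ be a chain of subspaces of $B$. Then one can write $B=A\oplus Z$ as a linear space, with $A$ identified by $\pi$ with a subspace of $C$, so that

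\emph{(i)} $J=\pi(J\cap C)\oplus(J\cap Z)$ for each $J\in\mathcal J$;

\emph{(ii)} there are invertible linear maps $\gamma$ of $B$, identical on $A$ and preserving $Z$ and all $J\in\mathcal J$, for which $\gamma^{-1}[\gamma x,\gamma y]$ is arbitrarily close to the trivial multiplication on $A\oplus Z$.
\end{lemma}

\begin{proof}
By Engel's theorem, and since each proper subalgebra of $B$ is smaller than its normalizer, there is a complete flag $\{0\}=B_0\subset\dots\subset B_s=B$ with $B_p=\ker\pi$, $B_q=C$ and
\[
[C,B_i]\subseteq B_{i-1}\ \text{ for }i\le p,\qquad[B_i,B_i]\subseteq B_{i-1}\ \text{ for }i>q .
\]
Choose $b_i\in B_i\setminus B_{i-1}$ in the smallest member of $\mathcal J\cup\{B\}$ that meets $B_i\setminus B_{i-1}$. Then each $J\in\mathcal J$ is spanned by the $b_i$ it contains. Identify $A$ with the span of $b_{p+1},\dots,b_q$, and let $Z$ be the span of the other $b_i$. This gives (i).

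Let $\gamma b_i=\lambda_ib_i$, where $\lambda_i>0$, and $\lambda_i=1$ for $p<i\le q$. The structure constants $c_{ij}^k$ of $B$ are replaced by $c_{ij}^k\lambda_i\lambda_j/\lambda_k$. Suppose that $c_{ij}^k\ne0$ and $i>j$. If $i\le q$ and $k>p$, then $p<i,j,k\le q$, and $c_{ij}^k$ is a structure constant of $A$. If $i\le q$ and $k\le p$, then $i,j>k$. All constants of this kind become small if $\lambda_p,\lambda_{p-1},\dots,\lambda_1$ are chosen successively large. If $i>q$, then $j,k<i$. All these constants become small if $\lambda_{q+1},\dots,\lambda_s$ are afterwards chosen successively small.
\end{proof}

\section{Pairs of elements in current Lie algebras}\label{S3}

\subsection{Generic matrices}
In this subsection $\K=\C$, and $E_{ab}$ are the matrix units. The last step of the following proof is Kuranishi's argument \cite{Ku}.

\begin{lemma}\label{cyclic}
Let $u,v\in\fF$ be homogeneous and linearly independent, and let $n\ge\deg u+\deg v$ be an odd prime. There is $\theta\in\fsl_n^{\,r}$ such that $u(\theta)$ and $v(\theta)$ generate $\fsl_n$, and $u(\theta)$ has $n$ distinct eigenvalues.
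\end{lemma}

\begin{proof}
Index the matrix entries by $\mathbb Z/n$ and put $\theta_i=\sum_ac_{a,i}E_{a,a+1}$. If $w=\sum w_{i_1\dots i_l}e_{i_1}\cdots e_{i_l}$ is a non-zero associative polynomial of degree $l\le n$, then
\[
w(\theta)=\sum_aw_aE_{a,a+l},\qquad w_a=\sum w_{i_1\dots i_l}\,c_{a,i_1}c_{a+1,i_2}\cdots c_{a+l-1,i_l},
\]
and each $w_a$ is a non-zero polynomial in the $c_{a,i}$. Apply this to $u$ and to $[u,v]\ne0$. We can thus choose the $c_{a,i}$ so that $U=u(\theta)$ is invertible and does not commute with $V=v(\theta)$.

As $n$ is prime, $U$ is a weighted cyclic permutation. So $U^n$ is a non-zero scalar, and the eigenvalues of $U$ are $\lambda\zeta^a$, $a\in\mathbb Z/n$, where $\lambda\ne0$ and $\zeta=e^{2\pi i/n}$. For some $l$, the matrix $D=VU^{-l}$ is diagonal, and it is not scalar. Its conjugates by the powers of $U$ are its cyclic shifts, and they separate the points of $\mathbb Z/n$. Hence $U$ and $V$ generate the full associative matrix algebra.

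Now pass to an eigenbasis of $U$. Since $U$ and $V$ have no non-trivial common invariant subspace, the directed graph with the edges $(a,b)$, where $a\neq b$ and $V_{ab}\ne0$, is strongly connected. The numbers $\zeta^a-\zeta^b$, $a\ne b$, are distinct: a sum of two $n$-th roots of unity is non-zero for odd $n$, and so it determines the summands. Applying polynomials in $\ad U$ to $V$, we therefore obtain $E_{ab}$ for each edge $(a,b)$. Commutators along simple paths give all $E_{ab}$ with $a\ne b$, and these generate $\fsl_n$.
\end{proof}

Let $\fg=\fsl_n$ and $m=\dim\fg$, and let $\cO$ be the graded algebra of polynomial functions on $\fg^r$. Each $w\in\fF$ defines the polynomial map $\hat w\colon\theta\mapsto w(\theta)$, which is an element of $\fg\otimes\cO$. In the next proof we use Razmyslov's method of absorbing traces into an alternating polynomial (see \cite{Ra}).

\begin{lemma}\label{traces}
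For each $d$, the following holds for all sufficiently large primes $n$. Let $u,v\in\fF$ be homogeneous, linearly independent and of degrees at most $d$, and let $\mathcal S$ be the Lie algebra over $\C$ generated by $\hat u$ and $\hat v$. Then there are a graded unital subalgebra $\cT$ of $\cO$ of transcendence degree at least $3$, and homogeneous elements $w_1,\dots,w_m\in\fg\otimes\cO$ of equal degrees, linearly independent over $\cO$, such that
\[
\cT w_1+\dots+\cT w_m\subseteq\mathcal S .
\]
\end{lemma}

\begin{proof}
Fix an odd prime $n_0\ge2d$ and let $n\ge5(n_0+1)^2d^2$. Let $\cT$ be generated by $1$ and the functions $\tau_i=\tr\big((\ad\hat u)^i\big)$, $i\ge1$. It contains the coefficients of the characteristic polynomial of $\ad\hat u$.

Take $\theta\in\fsl_{n_0}^{\,r}$ from Lemma \ref{cyclic} and restrict all functions to the block-diagonal points $z_1\theta\oplus z_2\theta\oplus z_3\theta\oplus0$ of $\fg^r$. Among the eigenvalues of $\ad\hat u$ at such a point are $\mu z_i^{\deg u}$, $i=1,2,3$, with a constant $\mu\ne0$. So $z_1,z_2,z_3$ are integral over the restriction of $\cT$, and $\cT$ has transcendence degree at least $3$. For $z_1=z_2=z_3=1$, the operator $\ad\hat u$ has at least one and at most $(n_0+1)^2$ distinct non-zero eigenvalues. By Vandermonde's formula, $\tau_e\ne0$ for some $e\le(n_0+1)^2$. Set $q=\deg\tau_e\le(n_0+1)^2d$.

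Let $\ell=m^2$ and consider the Capelli polynomial
\[
\Phi(a;b)=\sum_{\pi\in S_\ell}\operatorname{sgn}(\pi)\,b_0a_{\pi(1)}b_1\cdots a_{\pi(\ell)}b_\ell .
\]
Substitution of matrix units shows that its values on $\End\fg$ span $\End\fg$. It alternates in $\dim\End\fg$ variables, and left multiplication by $T$ on $\End\fg$ has trace $m\tr T$. Hence
\begin{equation}\label{capelli}
\sum_{i=1}^\ell\Phi(a_1,\dots,Ta_i,\dots,a_\ell;b)=m\,\tr(T)\,\Phi(a;b)\quad\text{on }\End\fg .
\end{equation}
Let $\mathcal N\subseteq\mathcal S$ be the span of all $\Phi(a;b)w$, where $w\in\mathcal S$ and the $a_i,b_i$ belong to the unital associative algebra over $\C$ generated by $\ad\hat u$ and $\ad\hat v$. By (\ref{capelli}), $\cT\mathcal N\subseteq\mathcal N$.

The elements $u'=(\ad u)^{q-1}(\ad v)^qu$ and $v'=(\ad u)^{q-1}(\ad v)^{2q}u$ are non-zero by Lemma \ref{free}(i). Their degrees are different multiples of $q$, with sum at most $5qd\le n$. By Lemma \ref{cyclic}, $u'(\theta')$ and $v'(\theta')$ generate $\fg$ for some $\theta'\in\fg^r$. By Burnside's theorem, their adjoint operators generate $\End\fg$. Let the $a_i,b_i$ run over the monomials in $\ad\hat u'$ and $\ad\hat v'$, and let $w$ run over the Lie monomials in $\hat u'$ and $\hat v'$. Then the elements $\Phi(a;b)w\in\mathcal N$ are homogeneous, their degrees are divisible by $q$, and their values at $\theta'$ span $\fg$. So $m$ of them are linearly independent over $\cO$. Multiplying these by powers of $\tau_e$, we make their degrees equal.
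\end{proof}

\subsection{Generic power series}
Spaces of formal power and Laurent series carry the $t$-adic topology.

\begin{lemma}\label{arc}
Let $\sigma=(\sigma_1,\dots,\sigma_s)$, where $\sigma_i=\sum_{l\ge0}\alpha_{il}t^l$ and the numbers $\alpha_{il}\in\R$ are algebraically independent over $\mathbb Q$.

\emph{(i)} If $0\neq f\in\C[z_1,\dots,z_s]$, then $f(\sigma)\ne0$. Thus $f\mapsto f(\sigma)$ embeds $\C(z_1,\dots,z_s)$ in $\C((t))$.

\emph{(ii)} If a field $K$ with $\C\subseteq K\subseteq\C(z_1,\dots,z_s)$ has transcendence degree at least $2$ over $\C$, then its image is dense in $\C((t))$.
\end{lemma}

\begin{proof}
Extend $\{\alpha_{il}\}$ to a transcendence basis of $\C$ over $\mathbb Q$, and let $\delta_{il}=\partial/\partial\alpha_{il}$ be the corresponding derivations of $\C$. Each complex number is annihilated by all but finitely many of them. Let them act on $\C((t))$ coefficientwise. Then, for a polynomial $f$,
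\begin{equation}\label{delta}
\delta_{il}\big(f(\sigma)\big)=t^l(\partial_if)(\sigma)\quad\text{for all sufficiently large }l .
\end{equation}

(i) Suppose that $f\ne0$ has the least degree among the polynomials vanishing at $\sigma$. By (\ref{delta}), all $\partial_if$ vanish at $\sigma$, so they are zero. Then $f$ is a non-zero constant, a contradiction. It follows that (\ref{delta}) also holds for rational functions.

(ii) The image of $K$ is larger than $\C$, so it contains series of positive order. Let $\psi$ be one of the least positive order $e$. The orders of all non-zero elements of the image are divisible by $e$. By successive subtraction, each element has the form $F\circ\psi$ with $F\in\C((t))$. It suffices to show that $e=1$.

For $\delta=\delta_{il}$ put $\{F,G\}_\delta=(\delta F)G'-(\delta G)F'$, where the prime denotes $d/dt$. From $\delta(F\circ\psi)=(\delta F)\circ\psi+(F'\circ\psi)\,\delta\psi$ we get
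\[
\{F\circ\psi,G\circ\psi\}_\delta=\psi'\cdot\big(\{F,G\}_\delta\circ\psi\big).
\]
Hence, for $f,g\in K$, the series $\{f(\sigma),g(\sigma)\}_\delta$ is zero or has order congruent to $-1$ modulo $e$. Take $f,g\in K$ algebraically independent over $\C$. By (\ref{delta}), for all large $l$,
\[
\{f(\sigma),g(\sigma)\}_{\delta_{il}}=t^lH_i,\qquad H_i=(\partial_if)(\sigma)\,g(\sigma)'-(\partial_ig)(\sigma)\,f(\sigma)'.
\]
The Jacobian matrix of $(f,g)$ has rank two. By (i), it has rank two at $\sigma$, and $f(\sigma)'\ne0$. So $H_i\ne0$ for some $i$. Comparing two consecutive values of $l$, we obtain $e=1$.
\end{proof}

\subsection{Full homomorphisms}
Let $\fs$ be a finite-dimensional Lie algebra over $\K$. For a pair $\xi$ of elements of $t\fs[[t]]$, denote by $V_N(\xi)$ the closure of the linear space $\{P(\xi):\ord P>N\}$.

\begin{definition}\label{full}
A homomorphism $\rho\colon\fF\to t\fs[[t]]$ is \emph{$d$-full} if for each $N$ there is $M\geq1$ with the following property: if $x,y\in\fF$ are linearly independent modulo $\fF_{>d}$ and $\xi\equiv(\rho x,\rho y)\pmod{t^M}$, then $t^M\fs[[t]]\subseteq V_N(\xi)$.
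\end{definition}

If $M$ has this property, then so do all larger integers.

\begin{proposition}\label{one}
For each $d$ and all sufficiently large primes $n$, there is a $d$-full homomorphism $\fF\to t\,\fsl_n(\K)[[t]]$.
\end{proposition}

\begin{proof}
Let $n$ be as in Lemma \ref{traces}. Choose $\sigma\in\fsl_n(\R)^r[[t]]$ whose coordinates in a real basis are as in Lemma \ref{arc}. We will take $\rho(w)=w(t^R\sigma)$ for a suitable integer $R$. It is enough to treat $\K=\C$, since for real $x,y,\xi$ one can pass to the real parts of the coefficients of Lie polynomials.

Let $u,v\in\fF$ be homogeneous and linearly independent, of degrees $d_1,d_2\le d$. Give two variables the weights $d_1,d_2$, and let $\mathcal W_\nu$ be the finite-dimensional space of Lie polynomials in these variables that are homogeneous of weight $\nu$. We say that $(u,v)$ has \emph{type} $(\nu,c)$ if the range of the linear map
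\[
\mathcal W_\nu\to\fg[[t]]/t^{c+2}\fg[[t]],\qquad W\mapsto W(u(\sigma),v(\sigma)),
\]
contains $t^c\fg+t^{c+1}\fg$.

\emph{Each pair has a type.} Take $\cT$ and $w_1,\dots,w_m$ from Lemma \ref{traces}, and let $K$ be the field of quotients of homogeneous elements of $\cT$ of equal degrees. For a homogeneous $\tau\in\cT$ of positive degree, $\cT$ is algebraic over $K(\tau)$. So $K$ has transcendence degree at least $2$. By Lemma \ref{arc}, the $w_i(\sigma)$ form a basis of $\fg((t))$ over $\C((t))$, and the elements $\sum_if_i(\sigma)w_i(\sigma)$ with $f_i\in K$ are dense in $\fg((t))$. Choose $2m$ such elements that lie in $\fg[[t]]$ and span it modulo $t^2$. Let $\tau\in\cT$ be a homogeneous common denominator of all the $f_i$ involved, and let $c$ be the order of $\tau(\sigma)$. The corresponding $2m$ elements $\sum_i\tau f_iw_i$ belong to $\mathcal S$ and are homogeneous of one degree $\nu$. Hence they have the form $W(\hat u,\hat v)$ with $W\in\mathcal W_\nu$. Their values at $\sigma$ span $t^c\fg[[t]]$ modulo $t^{c+2}$.

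\emph{Finitely many types suffice.} For fixed $d_1,d_2$, the pairs of a given type are described by rank conditions, so they form a constructible subset of the variety of independent pairs. A countable cover of a complex variety by constructible sets has a finite subcover. Indeed, by Baire's theorem, one of the sets contains a non-empty Zariski open subset of a given irreducible component, and Noetherian induction applies. Fix a finite set of types sufficient for all $d_1,d_2\le d$, and choose $R\ge c+2$ for all of them. Given $N$, choose $M\ge(h+1)(h+N+1)$ for all the corresponding numbers $h=R\nu+c$.

Let $x,y,\xi$ be as in Definition \ref{full}. An invertible linear change of $\xi$ does not alter $V_N(\xi)$. So, by Lemma \ref{free}(ii), we may assume that the lowest components $u,v$ of $x,y$ are independent. Let $(\nu,c)$ be a type of $(u,v)$ from our finite set. For $W\in\mathcal W_\nu$ we have $W(x,y)-W(u,v)\in\fF_{>\nu}$, whence
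\[
W(\xi)\equiv t^{R\nu}W(u(\sigma),v(\sigma))\pmod{t^{h+2}} .
\]
Thus, for each $g\in\fg$ and $a\in\{h,h+1\}$, some Lie polynomial takes at $\xi$ a value $t^ag+O(t^{a+1})$. Every integer $a\ge M$ is a sum of more than $N$ numbers from $\{h,h+1\}$. Since $\fg=[\fg,\fg]$, for such $a$ and each $g\in\fg$ there is $P$ with $\ord P>N$ and $P(\xi)=t^ag+O(t^{a+1})$. Successive approximation gives $t^M\fg[[t]]\subseteq V_N(\xi)$.
\end{proof}

\begin{theorem}\label{many}
For all $d$ and $k$, there is a $d$-full homomorphism $\fF\to t\fs[[t]]$, where $\fs=\fsl_{n_1}(\K)\oplus\dots\oplus\fsl_{n_k}(\K)$ and all $n_j$ exceed a prescribed number.
\end{theorem}

\begin{proof}
We use induction on $k$, starting from Proposition \ref{one}. Let $\rho_1\colon\fF\to t\fs_1[[t]]$ be $d$-full. The dimension of the space of homogeneous Lie polynomials of degree $l$ in two variables grows exponentially in $l$. The dimension of the space of polynomial maps $\fs_1^2\to\fs_1$ of degree $l$ grows polynomially. So, for some $l$, two linearly independent homogeneous Lie polynomials $w_1,w_2$ of degree $l$ vanish on $\fs_1$, and hence on $\fs_1[[t]]$. Let $\rho_2\colon\fF\to t\fg[[t]]$ be $ld$-full, where $\fg=\fsl_n(\K)$ and $n$ is large. We claim that $\rho=(\rho_1,\rho_2)$ is $d$-full.

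Given $N$, let $M_2$ correspond to $\rho_2$ and $N$, and let $M_1$ correspond to $\rho_1$ and $N_1=\max(N,M_2)$. Put $M=\max(M_1,M_2)$. Let $\xi$ be as in Definition \ref{full}, with components $\xi_1$ in $t\fs_1[[t]]$ and $\xi_2$ in $t\fg[[t]]$. The first components of $w_1(\xi)$ and $w_2(\xi)$ vanish. By Lemma \ref{free}(iii),
\[
\{0\}\oplus t^{M_2}\fg[[t]]\subseteq V_N(w_1(\xi),w_2(\xi))\subseteq V_N(\xi).
\]
If $\ord P>N_1$, then $P(\xi_2)\in t^{M_2}\fg[[t]]$, so that $(P(\xi_1),0)\in V_N(\xi)$. Hence $V_N(\xi)$ also contains $t^{M_1}\fs_1[[t]]\oplus\{0\}$.
\end{proof}

\section{Deformations of nilpotent Lie algebras}\label{S4}

\begin{theorem}\label{deform}
Let $A$ be a finite-dimensional nilpotent Lie algebra with ideals $\{0\}=I_0\subseteq I_1\subseteq\dots\subseteq I_k$, $k\geq 1$, and let $N\in\mathbb N$. There are finite-dimensional spaces $\{0\}=Z_0\subseteq Z_1\subseteq\dots\subseteq Z_k=Z$ such that $A\oplus Z$ has nilpotent Lie multiplications, arbitrarily close to the trivial one, with the following properties.

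\emph{(i)} All $I_j\oplus Z_j$ are ideals, and the map $a+z\mapsto a+I_k$ is a homomorphism of $A\oplus Z$ onto the original algebra $A/I_k$.

\emph{(ii)} If the images of $x,y\in A\oplus Z$ in $A/I_k$ are linearly independent, then each element of $I_k$ equals $P(x,y)$ for some Lie polynomial $P$ with $\ord P>N$.
\end{theorem}

\begin{proof}
Put $\bar A=A/I_k$ and $d=\dim A$. If $\dim\bar A<2$, take $Z=\{0\}$. Otherwise choose an epimorphism $\kappa\colon\fF\to\bar A$, and assume that $N\ge d$. Take $\fs$ and $\rho$ from Theorem \ref{many}, with the $n_j$ so large that $A/I_{j-1}$ embeds in $\fsl_{n_j}(\K)$; this is possible by Ado's theorem. These embeddings identify $A$ with a subalgebra of $\fs$. If $\fs_j$ is the sum of the first $j$ summands of $\fs$, then
\begin{equation}\label{cut}
A\cap\fs_j=I_j\quad\text{for }j<k .
\end{equation}

Let $M$ correspond to $\rho$ and $N$ in Definition \ref{full}, and set $D=dM+1$. Let $H$ be the image of $\fF$ in $\bar A\oplus(t\fs[t]/t^M\fs[t])$ under $(\kappa,\rho)$. We write its elements as $h=(\bar h,h(t))$, where $h(t)$ is a polynomial of degree less than $M$ and $h(0)=0$. Put
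\[
J=t^M\fs[t]/t^D\fs[t],\qquad B=H\oplus J .
\]
For $\eta\in\R$, $h_i\in H$ and $g_i\in J$, define
\[
[h_1+g_1,h_2+g_2]_\eta=[h_1,h_2]_H+\big[h_1(\eta t)+g_1(t),\,h_2(\eta t)+g_2(t)\big]_J ,
\]
where the subscript $J$ means that only the terms of degrees $M,\dots,D-1$ are kept. This multiplication depends continuously on $\eta$. For $\eta=0$ it makes $B$ the direct sum of the nilpotent Lie algebras $H$ and $J$. For $\eta\ne0$ the map
\begin{equation}\label{embed}
h+g\longmapsto\big(\bar h,\ h(t)+g(t/\eta)\big)
\end{equation}
is an isomorphism of $(B,[\,,]_\eta)$ onto a subalgebra of $\bar A\oplus(t\fs[t]/t^D\fs[t])$. So all the multiplications $[\,,]_\eta$ are nilpotent Lie multiplications. For all of them, $h+g\mapsto\bar h$ is a homomorphism onto $\bar A$. Its kernel $J_k$ and the subspaces $J_j=t^M\fs_j[t]/t^D\fs_j[t]$, $j<k$, are ideals, and
\begin{equation}\label{chain}
J_1\subseteq\dots\subseteq J_{k-1}\subseteq J\subseteq J_k .
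\end{equation}

Let $\eta\ne0$ and let $\xi$ be a pair in $B$ that is linearly independent modulo $J_k$. Its components in $H$ are the images of some $x,y\in\fF$. These are independent modulo $\ker\kappa\supseteq\fF_{>d}$. The second components of the image of $\xi$ under (\ref{embed}) are congruent to $\rho x,\rho y$ modulo $t^M$. As $\rho$ is $d$-full and polynomials of order greater than $N$ vanish on $\bar A$, we get
\begin{equation}\label{access}
J\subseteq\{P(\xi):\ord P>N\}\quad\text{in }(B,[\,,]_\eta).
\end{equation}

Next we find $A$ as a subquotient of $(B,[\,,]_0)$. Let $A^{[1]}=A$ and $A^{[i+1]}=[A,A^{[i]}]$. Then $\hat A=\bigoplus_{i=1}^dt^{iM}A^{[i]}$ is a subalgebra of $J$. Since $A^{[d+1]}=\{0\}$, the map $g\mapsto g(1)$ is an epimorphism of $\hat A$ onto $A$. Hence
\[
C=\{h+g:\ h\in H,\ g\in\hat A,\ \bar h=g(1)+I_k\}
\]
is a subalgebra of $(B,[\,,]_0)$, and $\pi(h+g)=g(1)$ is an epimorphism of $C$ onto $A$. By (\ref{cut}), $\pi(J_j\cap C)=I_j$ for $j<k$. Also $\pi(J\cap C)=\pi(J_k\cap C)=I_k$.

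Apply Lemma \ref{degen} to $(B,[\,,]_0)$ and the chain (\ref{chain}). We obtain
\[
B=A\oplus Z,\qquad J_j=I_j\oplus Z_j\ \text{ with }Z_j=J_j\cap Z,\qquad I_k\subseteq J .
\]
As $J_k$ has codimension $\dim\bar A$, we have $Z_k=Z$, and the homomorphism $h+g\mapsto\bar h$ becomes $a+z\mapsto a+I_k$. Choose first $\gamma$ as in Lemma \ref{degen}(ii), and then a sufficiently small $\eta\ne0$. The multiplication $\gamma^{-1}[\gamma x,\gamma y]_\eta$ is then as close to the trivial one as we wish. The map $\gamma$ preserves the chain (\ref{chain}) and induces the identity on $B/J_k$. So (i) holds, and (ii) follows from (\ref{access}).
\end{proof}

\section{Layered Lie algebras and their extensions}\label{S5}

\subsection{Moduli of Lie polynomials}
Fix positive numbers $\beta_l$, $l\ge2$. A norm on a finite-dimensional space will be called \emph{cubic} if it is the $\ell^\infty$-norm in some basis. The norm of a tuple is the maximum of the norms of its entries.

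\begin{definition}
A \emph{layered algebra} is a non-zero finite-dimensional nilpotent Lie algebra $A$ with a cubic norm $\|\cdot\|$, a chain of ideals $\{0\}=I_0\subseteq I_1\subseteq\cdots$ such that $I_j=A$ for large $j$, and cubic norms $|\cdot|_j$ on the layers $I_j/I_{j-1}$. We also regard $|\cdot|_j$ as a seminorm on $I_j$.
\end{definition}

For a Lie polynomial $P$ in $r$ variables with $\ord P\ge2$, define its \emph{moduli} by
\begin{align*}
\omega_0(P)&=\sup\{\|P(\xi)\|:\ \xi\in A^r,\ \|\xi\|\le1\},\\
\omega_j(P)&=\sup\{|P(\xi+s)-P(\xi)|_j:\ \xi\in A^r,\ \|\xi\|\le1,\ s\in I_j^r,\ |s|_j\le1\}\qquad(j\ge1).
\end{align*}
In the second line only the class of $s$ modulo $I_{j-1}$ matters, so the supremum can be taken over a compact set. Hence the moduli are finite, and they depend continuously on the multiplication as long as the $I_j$ remain ideals. We call $A$ \emph{admissible} if
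\[
\omega_j(C_l)<\beta_l\quad\text{for all }j\ge0,\ l\ge2 .
\]
Only finitely many of these inequalities need checking, since $\omega_j(C_l)=0$ if $l>\dim A$ or $I_{j-1}=A$.

For a pair $\xi=(x,y)$ in $A$, set
\[
\Delta_j(\xi)=\min\{\dist(\alpha x+\alpha'y,I_j):\ |\alpha|+|\alpha'|=1\}.
\]
This function is continuous in $\xi$ and non-increasing in $j$. It is positive exactly when $x,y$ are linearly independent modulo $I_j$.

In the rest of this section $A$ is an admissible layered algebra, $\cP$ is a finite set of Lie polynomials in two variables of order at least $2$, $\eps>0$ and $k\ge1$. Primes refer to a second layered algebra $A'$.

\begin{definition}\label{ext}
An admissible layered algebra $A'$ is a \emph{$(\cP,\eps)$-extension of $A$ of level $k$} if, as a normed space, it is an $\ell^\infty$-sum $A\oplus X\oplus Z$ of spaces with cubic norms, and the following conditions hold, where $p\colon A'\to A$ is the projection.
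\begin{itemize}
\item[(E1)] If $x\in I_j'$, then $px\in I_j$ and $|px|_j\le|x|_j'$.
\item[(E2)] $\omega_j'(P)\le\omega_j(P)+\eps$ for all $P\in\cP$ and $j\ge1$.
\item[(E3)] For each $P\in\cP$ and each pair $\xi$ in $A'$ with $\|\xi\|\le1$, there is $\lambda\in X$ such that
\[
\|\lambda\|\le\omega_k(P)\quad\text{and}\quad\|P_{A'}(\xi)-P_A(p\xi)-\lambda\|\le\eps .
\]
\item[(E4)] $\|[x,y]_{A'}-[x,y]_A\|\le\eps\|x\|\|y\|$ for all $x,y\in A$.
\end{itemize}
A pair $\xi$ in $A'$ is \emph{regular} if $\|\xi\|\le1$ and $\Delta_k(p\xi)\ge\eps$.
\end{definition}

Note that $A$ need not be a subalgebra of $A'$. The regular pairs form a compact set. By (E1),
\begin{equation}\label{Delta}
\Delta_j'(\xi)\ge\Delta_j(p\xi)\quad\text{for all pairs }\xi\text{ in }A'.
\end{equation}

\subsection{Extensions of the first kind}
In these extensions every regular pair generates a subalgebra that contains $I_k$.

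\begin{proposition}\label{first}
There are a $(\cP,\eps)$-extension $A'$ of level $k$ with $X=\{0\}$, and a finite set $\cQ$ of Lie polynomials in two variables of order at least $2$, such that

\emph{(i)} $I_j\subseteq I_j'$ and $|a|_j'=|a|_j$ for all $j$ and $a\in I_j$;

\emph{(ii)} $\omega_j'(Q)=0$ for all $Q\in\cQ$ and $j>k$;

\emph{(iii)} for each regular pair $\xi$ and each $a\in I_k$ with $\|a\|\le1$, there is $Q\in\cQ$ with $\|Q(\xi)-a\|<\eps$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{deform} with $N=\dim A$. Put $A'=A\oplus Z$ and $I_j'=I_j\oplus Z_j$, where $Z_j=Z$ for $j\ge k$. Choose any cubic norms on $Z$ and on the spaces $Z_j/Z_{j-1}$, and norm $A'$ and its layers as $\ell^\infty$-sums. Then (i) and (E1) hold.

For the trivial multiplication, $P_{A'}(\xi)=P_A(p\xi)$ whenever $\ord P\ge2$, so all moduli are the same as in $A$. Choose a multiplication from Theorem \ref{deform} so close to the trivial one that $A'$ is admissible and (E2)--(E4) hold.

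By Theorem \ref{deform}(ii), for all $\xi$ and $a$ as in (iii) there is $Q$ with $\ord Q>N$ and $Q(\xi)=a$. The inequality in (iii) then holds in a neighbourhood of $(\xi,a)$. By compactness, finitely many such $Q$ suffice. They vanish on $A'/I_k'\cong A/I_k$, which proves (ii).
\end{proof}

\subsection{Extensions of the second kind}
Here a copy $X$ of the $k$-th layer is added to the $(k+1)$-st layer. It is reached from every regular pair by polynomials whose moduli on all layers are small.

\begin{proposition}\label{second}
Let $R\geq0$. There are a $(\cP,\eps)$-extension $A'$ of level $k$ with $X=(I_k/I_{k-1},|\cdot|_k)$, and a finite set $\cQ$ of Lie polynomials in two variables of order at least $2$, such that

\emph{(i)} for $j\ne k$ we have $I_j\subseteq I_j'$, and $|a|_j'\le\max(|a|_j,\eps\|a\|)$ for $a\in I_j$;

\emph{(ii)} $I_k'=\{a-\bar a:a\in I_k\}$, where $\bar a\in X$ is the class of $a$, and $|a-\bar a|_k'=|a|_k$;

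\emph{(iii)} $\omega_j'(Q)\le\eps$ for all $Q\in\cQ$ and $j\ge1$;

\emph{(iv)} for each regular pair $\xi$ and each $\lambda\in X$ with $\|\lambda\|\le R$, there is $Q\in\cQ$ with $\|Q(\xi)-\lambda\|<\eps$.
\end{proposition}

\begin{proof}
\emph{The multiplication.} For $a\in A$ write $\bar a=a+I_{k-1}$. Apply Theorem \ref{deform} to the algebra $A/I_{k-1}$, its single ideal $X$ and $N=\dim A$. We get a space $B=(A/I_{k-1})\oplus Z$ and multiplications on it for which the natural map $B\to A/I_k$ is a homomorphism with kernel $T=X\oplus Z$. For each of them, and for the trivial multiplication,
\[
A'=\{(a,b)\in A\times B:\ a\text{ and }b\text{ have the same image in }A/I_k\}
\]
is a nilpotent Lie algebra. Identify $a\in A$ with $(a,\bar a)$, and $w\in T$ with $(0,w)$. Then $A'=A\oplus X\oplus Z$. We norm it as an $\ell^\infty$-sum, using any cubic norm on $Z$. The projection $p(a,b)=a$ is a contractive homomorphism.

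First give $B$ the trivial multiplication. If $\ord P\ge2$ and a tuple $\xi$ in $A'$ has the component $s$ in $X$, then
\[
P_{A'}(\xi)=P_A(p\xi)+\lambda,\qquad\lambda=P(\overline{p\xi}+s)-P(\overline{p\xi})\in X .
\]
Here $\|\lambda\|\le\omega_k(P)$ if $\|\xi\|\le1$, and $\lambda=0$ if $s=0$. In particular, $\omega_0'(C_l)\le\max(\omega_0(C_l),\omega_k(C_l))<\beta_l$. Now fix a multiplication from Theorem \ref{deform} so close to the trivial one that (E3), (E4) and all the inequalities $\omega_0'(C_l)<\beta_l$ hold.

\emph{The polynomials.} Let $\xi$ and $\lambda$ be as in (iv). By Theorem \ref{deform}(ii), some $Q$ with $\ord Q>N$ takes the value $\lambda$ at the second component of $\xi$. As $Q$ vanishes on $A$, we have $Q(\xi)=(0,\lambda)=\lambda$. By compactness, a finite set $\cQ$ of such polynomials satisfies (iv). All their moduli in $A$ are zero.

\emph{The layers.} Define ideals of $A'$ by
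\[
I_j'=\{(a,0):a\in I_j\}\ \text{ for }j\le k,\qquad I_j'=p^{-1}(I_j)\ \text{ for }j>k .
\]
For $j\ne k+1$, the map $p$ induces an isomorphism of the $j$-th layers, and we put $|x|_j'=|px|_j$. Then
\begin{equation}\label{same}
\omega_j'(P)\le\omega_j(P)\quad\text{for all }P\text{ and all }j\geq1,\ j\ne k+1 .
\end{equation}

It remains to norm the $(k+1)$-st layer. Let $q=\dim T$. By Engel's theorem, there are linear functionals $\varphi_1,\dots,\varphi_q$ on $B$ such that the spaces $T_i=T\cap\ker\varphi_1\cap\dots\cap\ker\varphi_i$ satisfy
\[
T_0=T,\qquad[B,T_{i-1}]\subseteq T_i,\qquad T_q=\{0\}.
\]
Regard the $\varphi_i$ as functionals on $A'$ through the second coordinate. For positive weights $\mu_i$, put
\[
|x|_{k+1}'=\max\big(|px|_{k+1},\ \mu_1|\varphi_1(x)|,\dots,\mu_q|\varphi_q(x)|\big),\qquad x\in I_{k+1}' .
\]
The kernel of this seminorm is $I_k'$. The dimension of the layer has grown by $q$, so we obtain a cubic norm on $I_{k+1}'/I_k'$.

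Let $\cP'=\cP\cup\cQ\cup\{C_l:2\le l\le\dim A'\}$, and let $\eps'>0$ be smaller than $\eps$ and all $\beta_l$ with $l\le\dim A'$. We choose $\mu_1,\dots,\mu_q$ successively. Let $P\in\cP'$, let $\|\xi\|\le1$, and let $s$ be a tuple in $I_{k+1}'$. Since $P$ has no linear terms and $[B,T_{i-1}]\subseteq T_i$, the number
\begin{equation}\label{phi}
\varphi_i\big(P(\xi+s)-P(\xi)\big)
\end{equation}
depends only on $\xi$ and on the class of $s$ modulo $I_k'+T_{i-1}$. The inequalities $|ps|_{k+1}\le1$ and $\mu_h|\varphi_h(s)|\le1$ for $h<i$ confine this class to a compact set. So, for $|s|_{k+1}'\le1$, the numbers (\ref{phi}) are bounded by a constant $c_i$ that does not depend on $\mu_i,\dots,\mu_q$. Choose $\mu_i$ so that $\mu_ic_i\le\eps'$ and $\mu_i\|\varphi_i\|\le\eps$. Then
\begin{equation}\label{next}
\omega_{k+1}'(P)\le\max(\omega_{k+1}(P),\eps')\quad\text{for all }P\in\cP' .
\end{equation}

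Conditions (E1), (i) and (ii) follow from the definitions and from $\mu_i\|\varphi_i\|\le\eps$. The admissibility of $A'$, (E2) and (iii) follow from (\ref{same}) and (\ref{next}).
\end{proof}

\section{Construction of the monster}\label{S6}

\subsection{The limit algebra}
Assign to each $n\ge1$ a kind, first or second, and a level $k_n\ge1$, so that each combination of a kind and a level occurs infinitely often. Put $\eps_n=2^{-n}$. Let $A_1=\K$ be the one-dimensional layered algebra with $I_1=A_1$. It is admissible. Let $\cP_1=\varnothing$.

Suppose that $A_n$ and $\cP_n$ have been constructed. We mark the ideals, layer norms, moduli and functions $\Delta_j$ of $A_n$ by the superscript $(n)$. Put
\[
R_n=\max\big(\{0\}\cup\{\omega^{(n)}_{k_n}(P):P\in\cP_n\}\big).
\]
At step $n$ apply Proposition \ref{first}, or Proposition \ref{second} with $R=R_n$, according to the kind of $n$. This gives a $(\cP_n,\eps_n)$-extension $A_{n+1}=A_n\oplus X_n\oplus Z_n$ of level $k_n$ and a finite set $\cQ_n$. Put $\cP_{n+1}=\cP_n\cup\cQ_n$.

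Let $\cL$ be the completion of $\bigcup_nA_n$. It is the $c_0$-sum of $A_1$ and all $X_n$ and $Z_n$. As $I_1^{(n)}\ne\{0\}$ for all $n$, infinitely many $X_n$ are non-zero. So $\cL$ is isometric to $c_0$. For $x\in\cL$, let $x_n$ be its natural projection on $A_n$. Then $\|x_n\|\le\|x\|$ and $x_n\to x$. We write $[\,,]_n$ and $P_n$ for the multiplication and the value of $P$ in $A_n$.

By (E4), the limit $[x,y]=\lim_n[x,y]_n$ exists for $x,y\in A_m$, and
\begin{equation}\label{near}
\|[x,y]-[x,y]_m\|\le2\eps_m\|x\|\|y\| .
\end{equation}
By admissibility, $\|[x,y]\|\le\beta_2\|x\|\|y\|$, so this bilinear map extends to $\cL$ by continuity. If $x^{(n)},y^{(n)}\in A_n$ converge to $x,y$, then $[x^{(n)},y^{(n)}]_n\to[x,y]$ by (\ref{near}). Hence all iterated products pass to the limit. Therefore $\cL$ is a Banach Lie algebra, it satisfies (\ref{decay}), and
\begin{equation}\label{limit}
P(\xi)=\lim_{n\to\infty}P_n(\xi_n)\quad\text{for each Lie polynomial }P\text{ and each tuple }\xi\text{ in }\cL .
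\end{equation}

\subsection{Closed subalgebras of the limit algebra}

\begin{lemma}\label{errors}
Let $P\in\cP_m$ and let $\xi$ be a pair in $\cL$ with $\|\xi\|\le1$. There are $\lambda_n\in X_n$, $n\ge m$, such that
\[
\|\lambda_n\|\le\min\big(R_n,\ \omega^{(m)}_{k_n}(P)+2\eps_m\big)
\]
and
\[
\Big\|P_N(\xi_N)-P_m(\xi_m)-\sum_{n=m}^{N-1}\lambda_n\Big\|\le2\eps_m\quad\text{for all }N>m .
\]
\end{lemma}

\begin{proof}
Apply (E3) to $\xi_{n+1}$ for each $n\ge m$, and add the resulting inequalities. We have $\|\lambda_n\|\le\omega^{(n)}_{k_n}(P)\le R_n$. By (E2), $\omega^{(n)}_j(P)\le\omega^{(m)}_j(P)+2\eps_m$ for all $j\ge1$.
\end{proof}

The next two lemmas describe the position of the ideals $I_k^{(n)}$ in $\cL$. For a fixed $k$, the projections of a non-zero vector eventually leave them. On the other hand, a given vector stays close to all of them if $k$ is large enough.

\begin{lemma}\label{escape}
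Let $\xi$ be a linearly independent pair in $\cL$ and let $k\ge1$. Then $\Delta^{(n)}_k(\xi_n)\ge\eps_n$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Suppose that $x\in\cL$ and $x_n\in I_k^{(n)}$ for all $n$. By (E1), the numbers $|x_n|_k^{(n)}$ do not decrease. If step $n$ is of the second kind and of level $k$, then $x_{n+1}=x_n-\overline{x_n}$ by Proposition \ref{second}(ii), so that
\[
|x_n|_k^{(n)}=\|x_{n+1}-x_n\| .
\]
There are infinitely many such steps, and the right-hand side tends to zero. Hence $|x_n|_k^{(n)}=0$, that is, $x_n\in I_{k-1}^{(n)}$ for all $n$. Repeating the argument, we get $x=0$.

Let $E$ be the plane spanned by $\xi$. The subspaces $\{x\in E:x_n\in I_k^{(n)}\}$ decrease by (E1), and we have shown that their intersection is zero. So one of them is zero, and $\Delta^{(n)}_k(\xi_n)>0$ for some $n$. By (\ref{Delta}), these numbers do not decrease with $n$.
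\end{proof}

\begin{lemma}\label{target}
Let $a\in A_m$ with $\|a\|\le1$, and let $k$ be such that $I_{k-1}^{(m)}=A_m$. For each $n\ge m$ there is $a^{(n)}\in I_k^{(n)}$ with
\[
\|a^{(n)}\|\le1,\qquad\|a^{(n)}-a\|\le\eps_m,\qquad|a^{(n)}|_k^{(n)}\le\eps_m .
\]
\end{lemma}

\begin{proof}
Take $a^{(m)}=a$; then $|a|_k^{(m)}=0$. If step $n$ is of the second kind and of level $k$, put $a^{(n+1)}=a^{(n)}-\overline{a^{(n)}}$. The subtracted vector lies in $X_n$ and has norm at most $\eps_m$. As $A_{n+1}$ is an $\ell^\infty$-sum, the first two inequalities persist. The third persists by Proposition \ref{second}(ii). At all other steps put $a^{(n+1)}=a^{(n)}$, and use part (i) of Propositions \ref{first} and \ref{second}.
\end{proof}

\begin{theorem}\label{main}
Let $\K=\R$ or $\C$, and let $(\beta_l)_{l\ge2}$ be positive numbers. The space $c_0$ over $\K$ has a Lie multiplication satisfying \emph{(\ref{decay})} for which every two linearly independent vectors generate a dense Lie subalgebra. Thus its proper closed Lie subalgebras are exactly the subspaces of dimension at most one.
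\end{theorem}

\begin{proof}
Let $S$ be a closed subalgebra of $\cL$ that contains a linearly independent pair $\xi$ with $\|\xi\|\le1$. Fix $m$ and $a\in A_m$ with $\|a\|\le1$, and take $k$ and $a^{(n)}$ as in Lemma \ref{target}. By Lemma \ref{escape}, there is a step $q\ge m$ of the first kind and of level $k$ such that $\Delta_k^{(n)}(\xi_n)\ge\eps_n$ for all $n\ge q$. Then $\xi_{n+1}$ is a regular pair at each step $n\ge q$ with $k_n\le k$.

We first show that
\begin{equation}\label{repair}
\dist(\lambda,S)\le4\eps_n\quad\text{if }n\ge q,\ k_n\le k,\ \lambda\in X_n\text{ and }\|\lambda\|\le R_n .
\end{equation}
We may assume that step $n$ is of the second kind, as otherwise $X_n=\{0\}$. By Proposition \ref{second}, there is $Q\in\cP_{n+1}$ such that
\[
\|Q_{n+1}(\xi_{n+1})-\lambda\|<\eps_n\quad\text{and}\quad\omega_j^{(n+1)}(Q)\le\eps_n\ \text{ for all }j\ge1 .
\]
Apply Lemma \ref{errors} to $Q$, with $n+1$ in place of $m$. The vectors it provides have norms at most $2\eps_n$ and lie in different summands of the $c_0$-sum. So their finite sums also have norms at most $2\eps_n$. By (\ref{limit}), $\|Q(\xi)-Q_{n+1}(\xi_{n+1})\|\le3\eps_n$. As $Q(\xi)\in S$, we obtain (\ref{repair}).

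By Proposition \ref{first}, there is $P\in\cP_{q+1}$ such that
\[
\|P_{q+1}(\xi_{q+1})-a^{(q)}\|<\eps_q\quad\text{and}\quad\omega_j^{(q+1)}(P)=0\ \text{ for all }j>k .
\]
Lemma \ref{errors} gives vectors $\lambda_n\in X_n$, $n>q$, with $\|\lambda_n\|\le R_n$ and
\[
\Big\|P_N(\xi_N)-a^{(q)}-\sum_{n=q+1}^{N-1}\lambda_n\Big\|\le2\eps_q\quad\text{for all }N>q+1.
\]
The terms with $k_n>k$ have norms at most $\eps_q$, and so does their sum. By (\ref{repair}), the sum of the terms with $k_n\le k$ is at a distance at most $\sum_{n>q}4\eps_n=4\eps_q$ from $S$. Finally, $P_N(\xi_N)\to P(\xi)\in S$. Hence $\dist(a^{(q)},S)\le7\eps_q$, and
\[
\dist(a,S)\le8\eps_m .
\]
The vector $a$ also belongs to all $A_{m'}$ with $m'>m$, so $m$ can be taken arbitrarily large. Thus $a\in S$. Therefore $S$ contains all $A_m$, and $S=\cL$.
\end{proof}

\section{Frattini and Jacobson ideals}\label{S7}

In this section $\cL$ is the algebra of Theorem \ref{main}, constructed for a sequence with $\beta_l^{1/l}\to0$.

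\begin{corollary}\label{simple}
The algebra $\cL$ is Engel, and it has no closed ideals other than $\{0\}$ and $\cL$. The centralizer of each $x\ne0$ is $\K x$.
\end{corollary}

\begin{proof}
By (\ref{decay}), $\|(\ad x)^l\|\le\beta_{l+1}\|x\|^l$, so $\cL$ is Engel. A non-zero proper closed ideal would be a line, and its sum with another line would be a two-dimensional subalgebra. Two independent commuting elements would also span such a subalgebra.
\end{proof}

Following \cite[Section 7]{KST2}, denote by $P_{\mathrm S^{\max}}(\mathcal M)$ the intersection of all maximal proper closed subalgebras of a Banach Lie algebra $\mathcal M$, and by $P_{\mathrm J^{\max}}(\mathcal M)$ the intersection of all its maximal proper closed ideals. The intersection of the empty family is $\mathcal M$. Such a map $P$ is \emph{balanced} if $P(I)\subseteq P(\mathcal M)$ for each closed ideal $I$ of each $\mathcal M$. It is proved in \cite{KST2} that the versions of these maps defined by subalgebras and ideals of finite codimension are balanced, and the same question is raised there for the maps themselves.

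The maximal proper closed subalgebras of $\cL$ are the lines, and $\{0\}$ is its only proper closed ideal. So
\begin{equation}\label{zero}
P_{\mathrm S^{\max}}(\cL)=P_{\mathrm J^{\max}}(\cL)=\{0\},
\end{equation}
although $\cL$ has no proper closed subalgebras of finite codimension and is therefore Frattini-radical in the sense of \cite{KST2}.

\begin{theorem}\label{balanced}
There is a Banach Lie algebra $\mathcal M$ with a closed ideal $I$ such that
\[
P_{\mathrm S^{\max}}(\mathcal M)=P_{\mathrm J^{\max}}(\mathcal M)=\{0\}\quad\text{and}\quad P_{\mathrm S^{\max}}(I)=P_{\mathrm J^{\max}}(I)\ne\{0\}.
\]
Thus neither $P_{\mathrm S^{\max}}$ nor $P_{\mathrm J^{\max}}$ is balanced.
\end{theorem}

\begin{proof}
Let $E\subseteq\cL$ consist of all sums $\sum_i[x_i,y_i]$ with $\sum_i\|x_i\|\|y_i\|<\infty$. It is a Banach space in the quotient norm from the projective tensor product $\cL\widehat\otimes\cL$. By Corollary \ref{simple}, $E$ is dense in $\cL$.

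Suppose that $E$ has finite codimension. Being the range of a bounded operator, it is then closed, so that $E=\cL$. By the open mapping theorem, there is $c$ such that each $x\in\cL$ is a sum as above with $\sum_i\|x_i\|\|y_i\|\le c\|x\|$. Expanding the $y_i$ in the same way and repeating, we get $\|x\|\le c^{l-1}\beta_l\|x\|$ for all $l$. This is impossible for $x\ne0$.

Hence there is a plane $F\subseteq\cL$ with $F\cap E=\{0\}$. Give $I=E\oplus F$ the sum norm $\|\cdot\|_I$. The inclusion $I\to\cL$ is bounded, and
\begin{equation}\label{Inorm}
\|[x,y]\|_I\le\|x\|\|y\|\quad\text{for all }x,y\in\cL .
\end{equation}
So $I$ is a Banach Lie algebra, and all subspaces of $I$ containing $E$ are closed ideals. Let $S$ be a closed subalgebra of $I$. If $\dim S\ge2$, then $S$ is dense in $\cL$. By (\ref{Inorm}), $S$ then contains all $[x,y]$ with $x,y\in\cL$, and so it contains $E$. If $\dim S\le1$, then $S$ is strictly contained in the proper closed ideal $S+E$. Thus the maximal proper closed subalgebras of $I$, and also its maximal proper closed ideals, are the hyperplanes containing $E$. Their intersection is $E\ne\{0\}$.

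Now put
\[
\mathcal M=\{(x,y)\in\cL\oplus\cL:\ x-y\in I\},\qquad\|(x,y)\|=\|y\|+\|x-y\|_I .
\]
By (\ref{Inorm}), $\mathcal M$ is a Banach Lie algebra, and $I\cong I\oplus\{0\}$ is a closed ideal of it. The two coordinate projections are bounded epimorphisms onto $\cL$. By the open mapping theorem, the preimages under them of maximal proper closed subalgebras and ideals are again maximal. By (\ref{zero}), $P_{\mathrm S^{\max}}(\mathcal M)$ and $P_{\mathrm J^{\max}}(\mathcal M)$ lie in the kernels of both projections, so they are zero.
\end{proof}

\begin{remark}
The inclusion $I\to\cL$ has dense range and does not map $E$ to zero. So the two maps above are not preradicals for the category of homomorphisms with dense range, contrary to a passing remark in \cite[Section 7]{KST2}; the morphisms have to be surjective. The results of \cite{KST2} on subalgebras of finite codimension are not affected.
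\end{remark}

\section{Closed subgroups of a Banach--Lie group}\label{S8}

Let $\K=\R$ and $\beta_l^{1/l}\to0$. We recall why the Baker--Campbell--Hausdorff multiplication $*$ is then defined on the whole of $\cL$; for general Engel algebras this is a theorem of Wojty\'nski \cite{W2}. By Dynkin's formula, the component of degree $l$ of the formal series $z_1*\dots*z_s$ is a combination of the monomials $C_l(z_{i_1},\dots,z_{i_l})$, and the sum of the absolute values of its coefficients is at most $c_s^l$ for a constant $c_s$. By (\ref{decay}), the series defines an analytic map on all of $\cL^s$. The formal identities between these series hold near zero, and hence everywhere. So $G=(\cL,*)$ is a Banach--Lie group with Lie algebra $\cL$, and its exponential map is the identity. On each line, $*$ coincides with addition.

A closed subgroup is not known in advance to contain any one-parameter subgroups, so Theorem \ref{main} does not apply to it directly. We overcome this by choosing the $\beta_l$ small.

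\begin{theorem}\label{group}
There is a real Banach--Lie group $G$, diffeomorphic to $c_0$, in which every two non-commuting elements generate a dense subgroup. Each non-trivial proper closed subgroup of $G$ is either discrete and infinite cyclic, or a one-parameter subgroup isomorphic to $\R$.
\end{theorem}

\begin{proof}
The formal real Lie series in two variables $e_1,e_2$ form a group under $*$. Let $\Gamma$ be its subgroup generated by $e_1$ and $e_2$. In each degree $l\ge2$ choose a basis consisting of monomials $C_l(e_{i_1},\dots,e_{i_l})$. It has at most $2^l$ elements. For a series $h$, let $\|h\|_l$ be the sum of the absolute values of its coordinates in degree $l$.

For a basis monomial $b$ of degree $l$, the corresponding iterated group commutator belongs to $\Gamma$ and equals $b$ plus terms of higher degree. Multiplying a series by its $j$-th power, $j\in\mathbb Z$, adds $jb$ in degree $l$ and changes nothing in lower degrees.

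Enumerate as $P_1,P_2,\dots$ all non-zero Lie polynomials in $e_1,e_2$ with rational coefficients and of order at least $2$. Put $l_i=\max(i,\deg P_i)$. Correcting one degree after another, we find $h_i\in\Gamma$ such that the coordinates of $h_i-P_i$ vanish in degrees less than $\ord P_i$ and lie in $[0,1)$ in all degrees up to $l_i$. Now choose $\beta_l>0$ so that
\[
\beta_l\le1/l!\quad\text{and}\quad\beta_l\|h_i\|_l\le1/l!\ \text{ for all }i\le l .
\]
Then $\beta_l\|h_i-P_i\|_l\le2^l/l!$ for all $i$ and $l$. Let $\cL$ be the real algebra of Theorem \ref{main} for this sequence, and let $G=(\cL,*)$.

Let $\xi$ be a linearly independent pair in $\cL$. The elements $h_i(\xi)$ belong to the subgroup generated by $\xi$. By (\ref{decay}),
\begin{equation}\label{words}
\|h_i(\xi)-P_i(\xi)\|\le\sum_{l\ge\ord P_i}\frac{(2\|\xi\|)^l}{l!} .
\end{equation}
For each $N$, the values $P(\xi)$ with $\ord P>N$ form an ideal of the dense subalgebra generated by $\xi$. This ideal is non-zero, as otherwise the subalgebra would be finite-dimensional. By Corollary \ref{simple}, it is dense in $\cL$. Hence the elements $P_i(\xi)$ with $\ord P_i>N$ are dense in $\cL$. Letting $N\to\infty$ in (\ref{words}), we see that $\xi$ generates a dense subgroup of $G$.

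Linearly dependent elements of $G$ commute, so the first statement follows. We have also shown that each proper closed subgroup lies in a line of $\cL$. It is therefore a closed additive subgroup of this line, and the second statement follows.
\end{proof}

\end{document}
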